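\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Embedding surfaces with punctures and holes]{Embedding Riemann surfaces with punctures and holes into $\C^2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only textbook results, we prove the theorem of Kutzschebauch and Poloni on proper holomorphic embeddings into $\C^2$ of spheres, tori and hyperelliptic surfaces with countably many punctures and finitely many holes.
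\end{abstract}

\maketitle

\section{Introduction}

Does every open Riemann surface admit a proper holomorphic embedding into $\C^2$? This question of Forster and of Bell and Narasimhan is, to our knowledge, still open. Its history is told in \cite[Sections 9.10--9.11]{For}.

Much of the progress concerns compact surfaces with holes. Globevnik and Stens{\o}nes \cite{GS} embedded the finitely connected planar domains without isolated boundary points. Building on work of Wold \cite{Wold1,Wold2}, Forstneri\v c and Wold \cite{FW} proved that the interior of a compact bordered Riemann surface embeds properly as soon as the bordered surface embeds at all.

Less is known about punctures. Sathaye \cite{Sat} treated finite sets of punctures on elliptic and affine hyperelliptic curves, and Wold \cite{Wold1} allowed one convergent sequence of punctures in certain planar domains. The purpose of this note is to give a simpler proof of the following theorem of Kutzschebauch and Poloni \cite{KP}.

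\begin{Thm}\label{main}
Let $\hat X$ be a compact Riemann surface and $C\subset\hat X$ a nonempty countable closed set. Assume that one of the following holds:
\begin{itemize}
\item $\hat X$ is the Riemann sphere and $C$ has at most two accumulation points;
\item $\hat X$ has genus one and $C$ has at most one accumulation point;
\item $\hat X$ is hyperelliptic, and some fibre of the double covering $\hat X\to\PP^1$ lies in $C$ and contains all accumulation points of $C$.
\end{itemize}
Then $\hat X\setminus C$ admits a proper holomorphic embedding into $\C^2$. So does $\hat X\setminus(C\cup D)$, where $D$ is a union of finitely many disjoint, closed, smoothly bounded regions of $\hat X$.
\end{Thm}

We make no assumption on the position of $D$ relative to $C$, and boundaries of class $C^1$ suffice.

The depth of the theorem lies in its last assertion. In \cite{KP} the punctures are removed by an explicit meromorphic function, and for the holes the reader is referred to \cite[Corollary 1.2]{FW}. That corollary is stated for compact bordered surfaces, so a further argument is needed when punctures remain. Its proof first exposes boundary points, by means of a splitting lemma for biholomorphic maps. It then applies Wold's method, which rests on Stolzenberg's theorem on polynomial hulls of curves \cite{Sto} and on Anders\'en--Lempert theory for isotopies of arcs \cite{FL}. The later treatment in \cite{AF} also uses exposing and Stolzenberg's theorem.

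We need none of these results. We add one point of each boundary curve to the set of punctures. The function that removes the punctures then opens the boundary curves into unbounded lines on a closed complex curve, so nothing has to be exposed. A Hamiltonian flow tangent to the complex curve slides any compact part of these lines far away, so no polynomial hull has to be computed. Explicit fibre-preserving automorphisms take care of the remaining tails.

Several ingredients are borrowed. Lemma \ref{punctures} is the construction of \cite{KP}, which was inspired by \cite{Sat}, written with one formula for all fibres. Lemma \ref{flow} is due to Anders\'en \cite{And}. The plan of placing poles on the boundary, moving first a compact part and then the tails, and passing to a limit is Wold's \cite{Wold1,Wold2}. His treatment of the tails comes from Buzzard and Forstneri\v c \cite{BF}, shears by high powers appear in \cite{GS}, and the limit is the push-out method of \cite{DE}. Our contribution is the use of Lemma \ref{punctures} in place of exposing, the sliding argument of Lemma \ref{slide}, and the version of the tail argument in Lemma \ref{tails}, which imposes no condition on the shape of the tails.

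\section{Proofs}

Besides standard facts of analysis in one variable, we use the following classical theorems, for which see \cite{For}.
\begin{itemize}
\item \emph{Runge's theorem.} If $M$ is a compact subset of an open Riemann surface $A$ and $A\setminus M$ has no relatively compact component, then every function holomorphic near $M$ is a uniform limit on $M$ of functions in $\cO(A)$.
\item \emph{The theorems of Cousin and Cartan.} A closed smooth complex curve $A\subset\C^2$ is the zero set of an entire function $G$ with $dG\neq0$ on $A$. For every Stein open set $\Omega\subset\C^2$, the restriction $\cO(\Omega)\to\cO(A\cap\Omega)$ is onto.
\item \emph{Lie's product formula.} If the vector fields $V_1,\dots,V_k$ have flows $\phi^1,\dots,\phi^k$, then $(\phi^1_{t/n}\circ\dots\circ\phi^k_{t/n})^n$ converges to the time-$t$ map of $V_1+\dots+V_k$, uniformly on each compact set on which the flow of this sum exists up to time $t$.
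\end{itemize}

Let $p\not\equiv0$ be an entire function with only simple zeros, and put
\[
Y=\{(x,y)\in\C^2: y^2=p(x)\}.
\]
The function $x\colon Y\to\C$ is proper and at most two-to-one. Hence, if $P\subset Y$ is closed and discrete, then so is $x(P)\subset\C$. Choose an entire function $b$ whose zeros are simple and are exactly the points of $x(P)$, and an entire function $a$ with
\[
a(\xi)=\sum_{(\xi,\eta)\in P}\eta\qquad\text{for all }\xi\in x(P).
\]

\begin{Lem}\label{punctures}
The function $w=(y+a(x))/b(x)$ on $Y$ has simple poles at the points of $P$ and no other poles. The map $(x,w)\colon Y\setminus P\to\C^2$ is a proper holomorphic embedding.
\end{Lem}

\begin{proof}
Let $\xi\in x(P)$. If $p(\xi)\neq0$, then $b(x)$ has simple zeros at the two points over $\xi$, and $y+a(\xi)$ vanishes at such a point exactly when it is not in $P$. If $p(\xi)=0$, then $y$ is a local coordinate at the only point over $\xi$, where $y+a(x)$ vanishes to order one and $b(x)$ to order two. This proves the first claim. Since $x$ is proper on $Y$, it follows that $(x,w)$ is proper on $Y\setminus P$.

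Where $b(x)\ne0$, we recover $y$ as $b(x)w-a(x)$. Over a zero of $b$ there is at most one point of $Y\setminus P$, and $x$ is a local coordinate there. So $(x,w)$ is an injective immersion.
\end{proof}

This is all that is needed when $D$ is empty. From now on $(x,w)$ are the coordinates of $\C^2$. For an entire function $H$ we write $V_H=H_w\,\partial_x-H_x\,\partial_w$.

\begin{Lem}\label{flow}
If the flow of $V_H$ exists on a compact set up to time $t$, then its time-$t$ map is a uniform limit on that set of automorphisms of $\C^2$.
\end{Lem}

\begin{proof}
By continuous dependence of flows on the field, we may replace $H$ by a Taylor polynomial. A polynomial is a sum of terms $h=\kappa(x+cw)^k$. The flow of $V_h$ preserves $x+cw$, so it consists of the automorphisms $z\mapsto z+tV_h(z)$. Now apply the product formula.
\end{proof}

Let $\B_r$ be the closed round ball of radius $r$ about the origin. By a \emph{ball} we mean the image of some $\B_r$ under an automorphism of $\C^2$. Given a compact set $K$, we call a closed set $T\subset\C^2$ \emph{$K$-movable} if for every ball $L$ and every $\varepsilon>0$ there is an automorphism $\Phi$ with
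\[
|\Phi-\id|<\varepsilon\ \text{ on }K\qquad\text{and}\qquad\Phi(T)\cap L=\emptyset .
\]

In Lemmas \ref{slide} and \ref{limit}, $A\subset\C^2$ is a closed smooth complex curve, and $\Gamma\subset A$ is a union of finitely many disjoint, properly embedded $C^1$ copies of $\R$. We call a set $K$ \emph{admissible} if $K\cap\Gamma=\emptyset$ and $K=B\cup E$, where $B$ is a ball and $E\subset A$ is compact.

\begin{Lem}\label{slide}
If $K$ is admissible, then every compact set $T\subset\Gamma$ is $K$-movable.
\end{Lem}

\begin{proof}
Fix a ball $L$. Let $\Omega\supset B$ be the interior of a slightly larger ball that still misses $\Gamma$. Let $M$ be a compact neighbourhood of $E\cup(A\cap\overline\Omega)$ in $A\setminus\Gamma$, and add to $M$ the relatively compact components of $A\setminus M$. The components of $\Gamma$ are unbounded, so $M$ still misses $\Gamma$.

On the $j$-th component of $\Gamma$, take a compact arc containing the part of $T$ on that component and a point $o_j\notin L$. Thicken these arcs to disjoint closed coordinate discs $\Delta_j=\{|\zeta_j|\le1\}\subset A\setminus M$, which contain the arcs in their interiors and satisfy $\zeta_j(o_j)=0$. Removing such discs does not disconnect a surface, so Runge's theorem applies to $M\cup\bigcup_j\Delta_j$. Let $G$ define $A$ as above. The field $V_G$ is tangent to $A$ and has no zeros on $A$. Hence there are $v_n\in\cO(A)$ such that, uniformly,
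\[
v_n\to0\ \text{ on }M,\qquad v_nV_G\to-\zeta_j\,\partial/\partial\zeta_j\ \text{ on }\Delta_j .
\]

We extend $v_n$ to entire functions that tend to $0$ on $\Omega$. By the open mapping theorem for the surjection $\cO(\Omega)\to\cO(A\cap\Omega)$, the restrictions of the $v_n$ to $A\cap\Omega$ extend to functions $f_n\in\cO(\Omega)$ that tend to $0$ locally uniformly. Let $g_n$ be any entire extension of $v_n$. Then $(g_n-f_n)/G$ is holomorphic on $\Omega$. As $\Omega$ is the interior of a ball, Taylor expansion approximates this quotient by entire functions $h_n$. For good enough approximations, the extensions $u_n=g_n-Gh_n$ of $v_n$ tend to $0$ locally uniformly on $\Omega$.

The field $V_{Gu_n}=u_nV_G+GV_{u_n}$ tends to $0$ on $\Omega$, and along $A$ it equals the tangent field $v_nV_G$. Fix $t>0$ so large that the discs $\{|\zeta_j|\le e^{-t}\}$ miss $L$. For large $n$, the flow of $V_{Gu_n}$ exists on $K\cup T$ up to time $t$. Its time-$t$ map converges uniformly to the identity on $K$, and to $\zeta_j\mapsto e^{-t}\zeta_j$ on $T\cap\Delta_j$. Lemma \ref{flow} finishes the proof.
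\end{proof}

\begin{Lem}\label{tails}
Let $K\subset\{|x|<\rho\}$ be compact and let $T\subset\C^2$ be closed. Assume that
\begin{enumerate}
\item[(a)] $T_0=T\cap\{|x|\le\rho\}$ is $K$-movable;
\item[(b)] $T\cap\{\rho\le|x|\le R\}$ is compact for every $R$;
\item[(c)] near each of its points on $\{|x|=\rho\}$, the set $T$ is a $C^1$ arc transverse to this hypersurface, and no three of these points have the same $x$-coordinate.
\end{enumerate}
Then $T$ is $K$-movable. The same holds with $x$ and $w$ interchanged.
\end{Lem}

\begin{proof}
We may take $\rho=1$. Given a ball $L_0$, choose $\Phi$ close to the identity on $K$ such that the ball $L=\Phi^{-1}(L_0)$ misses $T_0$. It suffices to find automorphisms arbitrarily close to the identity on $K$ that move $T$ off $L$, since we can then compose with $\Phi$. We look for them in the form
\[
\sigma_N(x,w)=\sigma(x,w)+(0,x^N),\qquad \sigma(x,w)=\bigl(x,\,e^{\alpha(x)}w+\beta(x)\bigr).
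\]

Let $z_j=(x_j,w_j)$ be the finitely many points of $T$ with $|x_j|=1$. Near $z_j$ we parametrize $T$ by $t=\log|x|$, so that $x=x_j\exp(\lambda_jt+o(t))$ with $\operatorname{Re}\lambda_j=1$. We restrict $N$ to a sequence along which each $x_j^N$ has a limit $c_j$, and consider the spirals
\[
S_j=\{c_je^{\lambda_j\tau}:\tau\in\R\}\cup\{0\}.
\]
The set $S_j$ is closed, omits $-c_j$, and is invariant under multiplication by $e^{\lambda_j\tau}$. Hence $\dist(-c_je^{\lambda_j\tau},S_j)\to\infty$ as $\tau\to\infty$. So there are distinct numbers $w_j'$ such that $\{x_j\}\times(w_j'+S_j)$ misses $L$.

\emph{Step 1.} We find polynomials $\alpha,\beta$, arbitrarily small on $x(K)$, such that
\begin{equation}\label{off}
\sigma(T_0)\ \text{ and the sets }\ \sigma(z_j)+\{0\}\times S_j\ \text{ miss }L.
\end{equation}
Let $\xi$ be one of the $x_j$. Since $L$ is a ball, the maximum principle shows that $\{w:(\xi,w)\notin L\}$ is connected. The one or two points $w_j$ with $x_j=\xi$ can therefore be moved within this set to the corresponding $w_j'$, without colliding. This motion is induced by a path of affine maps $w\mapsto e^uw+v$, where $(u,v)=\phi_\xi(s)$ for $0\le s\le1$ and $\phi_\xi(0)=0$. By approximation with fixed endpoints we may take $\phi_\xi$ polynomial. For $|x|\le1$ and $\delta>0$ put
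\[
(\alpha,\beta)(x)=\sum_\xi\phi_\xi\bigl(1-(1-x/\xi)^\delta\bigr).
\]
The function $1-(1-x/\xi)^\delta$ equals $1$ at $\xi$. As $\delta\to0$, it tends to $0$ locally uniformly off $\xi$, and its distance to $[0,1]$ tends to $0$ uniformly. Thus $\alpha,\beta$ stay bounded and tend to $0$ on $x(K)$, and $\sigma(z_j)\to(x_j,w_j')$.

Suppose that $\sigma$ mapped a point of $T_0$ into $L$ for arbitrarily small $\delta$. These points would be bounded. A limit point would either lie in $T_0\cap L$, or be a point $z_j$ whose chosen path meets $L$. Both are impossible, so \eqref{off} holds for small $\delta$. As $L$ is compact, \eqref{off} persists when we approximate $\alpha,\beta$ by polynomials uniformly on $\{|x|\le1\}$.

\emph{Step 2.} Since $\sigma_N\to\sigma$ on $K$, it remains to show that $\sigma_N(T)$ misses $L$ for large $N$. Suppose instead that $\sigma_N(q_N)\in L$ for infinitely many $N$, with $q_N\in T$, and put $\xi_N=x(q_N)$. The $q_N$ are bounded: those with $|\xi_N|\ge1$ by (b), and the others because their images under $\sigma$ are bounded. Hence $\xi_N^N$ is bounded too. Along a subsequence we have $q_N\to q\in T_0$ and $\xi_N^N\to s$, and then $\sigma(q)+(0,s)\in L$.

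By \eqref{off} we have $s\neq0$, so $|x(q)|=1$ and $q=z_j$ for some $j$. Now $N\log|\xi_N|\to\tau=\log|s|$, and the parametrization near $z_j$ gives $s=c_je^{\lambda_j\tau}\in S_j$. This contradicts \eqref{off}.
\end{proof}

\begin{Lem}\label{limit}
If $\Gamma$ is $K$-movable for every admissible $K$, then $A\setminus\Gamma$ admits a proper holomorphic embedding into $\C^2$.
\end{Lem}

\begin{proof}
Exhaust $A\setminus\Gamma$ by compact sets $E_n$, $n\ge0$, each in the interior of the next. We construct automorphisms $F_n$ such that $B_n=F_n^{-1}(\B_n)$ misses $\Gamma$, starting with a suitable affine map $F_1$. Put $\varepsilon_0=1$. Given $F_n$, choose $0<\varepsilon_n\le\varepsilon_{n-1}/2$ so small that every holomorphic map $A\setminus\Gamma\to\C^2$ within $2\varepsilon_n$ of $F_n$ on $E_n$ is injective and immersive on $E_{n-1}$. The hypothesis, applied to $K=B_n\cup E_n$ and $L=F_n^{-1}(\B_{n+1})$, yields $F_{n+1}=F_n\circ\Phi$ such that $B_{n+1}$ misses $\Gamma$ and
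\[
|F_{n+1}-F_n|<\varepsilon_n\quad\text{on }B_n\cup E_n .
\]
So the $F_n$ converge on $A\setminus\Gamma$ to an injective holomorphic immersion $f$.

The automorphism $F_{k+1}\circ F_k^{-1}$ is within $\varepsilon_k$ of the identity on $\B_k$. By Brouwer's fixed point theorem, the image of $\B_r$ under it contains $\B_{r-\varepsilon_k}$ for $\varepsilon_k<r\le k$. By injectivity, $|F_k(z)|>r$ then implies $|F_{k+1}(z)|>r-\varepsilon_k$. Applying this for $k=n,n+1,\dots$ with $n\ge2$, we get $|f|\ge n-1$ outside $A\cap B_n$. This set is compact and misses $\Gamma$, so $f$ is proper.
\end{proof}

\begin{Prop}\label{general}
Let $P\subset Y$ be closed and discrete, and let $\gamma\subset Y$ be a closed subset which is a real one-dimensional $C^1$ submanifold with finitely many components. Then $Y\setminus(P\cup\gamma)$ admits a proper holomorphic embedding into $\C^2$.
\end{Prop}

\begin{proof}
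Choose one point on each compact component of $\gamma$, with pairwise distinct $x$-coordinates, and call this finite set $Q$. Replace $P$ by $(P\setminus\gamma)\cup Q$, which does not change $P\cup\gamma$. Let $A$ and $\Gamma$ be the images of $Y\setminus P$ and $\gamma\setminus Q$ under the embedding $(x,w)$ of Lemma \ref{punctures}. They are of the kind considered above, and $A\setminus\Gamma\cong Y\setminus(P\cup\gamma)$.

At each $q\in Q$ the function $1/w$ is a local coordinate, in which $\gamma$ is an arc through $0\in\C$. Replacing $b$ by $e^{cx}b$ turns the tangent line of this arc through the angle $\operatorname{Im}(c\,x(q))$. Taking $c$ generic, we may assume that these lines are pairwise distinct.

Let $K$ be admissible. By Sard's theorem there is a regular value $\rho$ of $|x|$ on $\gamma$ such that $|x|<\rho$ on $K$ and on $Q$. Put $T=\Gamma\cap\{|x|\le\rho\}$. For large $\rho'$ we have $K\subset\{|w|<\rho'\}$, and the points of $T$ with $|w|=\rho'$ come from small neighbourhoods of $Q$. There the arcs cross $\{|w|=\rho'\}$ transversally, at distinct values of $w$. The compact set $T\cap\{|w|\le\rho'\}$ is $K$-movable by Lemma \ref{slide}. Hence $T$ is $K$-movable by Lemma \ref{tails}, applied to the variable $w$.

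Finally, $x$ is proper and at most two-to-one on $\gamma$, and $w$ has no poles on $\gamma\cap\{|x|\ge\rho\}$. So Lemma \ref{tails}, applied to the variable $x$, shows that $\Gamma$ is $K$-movable. Lemma \ref{limit} gives the embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each case there is a map $x\colon\hat X\to\PP^1$ of degree two whose fibre $F=x^{-1}(\infty)$ lies in $C$ and contains all accumulation points of $C$. On the sphere, take $x=z^2$ if $C$ is a single point, placed at $\infty$. Otherwise move two points of $C$, including all its accumulation points, to $0$ and $\infty$, and take $x=z+1/z$. On a torus, take a translate of the Weierstrass function $\wp$. On a hyperelliptic surface, compose the double covering with a M\"obius transformation.

As for any double covering of $\PP^1$, we can identify $\hat X\setminus F$ with a curve $Y=\{y^2=p(x)\}$, where $p$ is a polynomial with simple zeros. The set $P=C\setminus F$ is closed and discrete in $Y$, so Lemma \ref{punctures} embeds $\hat X\setminus C=Y\setminus P$. For the last assertion, apply Proposition \ref{general} to $\gamma=\partial D\setminus F$. Since $\hat X\setminus(C\cup D)$ is open and closed in $Y\setminus(P\cup\gamma)$, the embedding remains proper on it.
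\end{proof}

\begin{Rem}
Proposition \ref{general} allows $p$ to be transcendental. It therefore also embeds the surfaces $y^2=p(x)$ of infinite genus considered in \cite{KP}, with a closed discrete set and, in addition, finitely many disjoint compact smoothly bounded regions removed.
\end{Rem}

\end{document}
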